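# Reduced rank and flatness of Noetherian Hopf algebras over coideal subalgebras

Claude

*Autonomous unpublished manuscript*

## Introduction

Throughout, $k$ is an arbitrary field. Schauenburg's examples [5] show that a Hopf algebra need not be faithfully flat over a Hopf subalgebra, so positive results require some hypothesis. Masuoka and Wigner [3] obtained flatness over right coideal subalgebras for commutative Hopf algebras. Schneider [6] obtained faithful flatness over central Hopf subalgebras for Noetherian ones.

Call an algebra *residually finite dimensional* if no nonzero element annihilates all its finite dimensional modules. For Noetherian Hopf algebras with this property, Skryabin [11, Th. 4.5] dispensed with all commutativity assumptions. We give a short proof of his theorem.

**Theorem 4.4.** *Suppose that $H$ is a Noetherian, residually finite dimensional Hopf algebra and that $A\subset H$ is a right coideal subalgebra which is right Noetherian. Then:*

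(a) *$A$ has a right Artinian classical right quotient ring;*

(b) *$H$ is flat as a left $A$-module;*

(c) *when $A$ is a Hopf subalgebra, $H$ is faithfully flat over $A$ on both sides.*

The original proof spends most of its length on (a). It localizes $A$ at a Gabriel topology, extends the action of the dual Hopf algebra, and proves that the localization is semiprimary. It then splits this ring into equivariantly simple factors and finally identifies it with a classical quotient ring. Along the way it draws on results from [8], [9], [10] and [12].

We need none of these constructions or results. Instead we verify Small's criterion in $A$ itself. For a bimodule, we measure how much of its reduced rank survives left multiplication by the elements that ought to be regular. This quantity is additive, and tensoring with an $n$-dimensional $H$-module multiplies it by at most $n$. For the bimodule $A$ and a suitable minimal prime $P$, the opposite inequality holds as well. Equality then passes to $A/P$, and this forces the elements in question to act bijectively on a faithful family of modules.

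This argument, given in section 3, is the new part of the paper. It replaces the route through the more general theorem on module algebras [11, Th. 4.1], which we do not reprove. Our only imports are textbook facts, chiefly the theorems of Goldie and Small.

Several ideas come from earlier work. Twisting of modules is used in [12]. Choosing a prime or a simple module at which a ratio of ranks is extremal is Skryabin's device [9, Lemma 7.5], [11, Lemma 3.7]. Section 4 is a shortened form of his deduction of flatness from quotient rings [10], [11, Th. 4.4]. Bijectivity of the antipode was recently established by Sciandra [7] for all one-sided Noetherian Hopf algebras, and we include a brief proof based on that paper's idea.

### Terminology and Notation

We write $\Delta$, $\varepsilon$, $S$ for the structure maps of a Hopf algebra $H$ and use Sweedler's notation. Unadorned tensor products are over $k$. Ideals are two-sided, and a *regular* element is one whose left and right annihilators both vanish.

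A *right coideal* is a subspace $Y$ with $\Delta(Y)\subset Y\otimes H$. If $Y\ne0$, the counit axiom provides $y\in Y$ with $\varepsilon(y)=1$. The identities $\sum y_{(1)}S(y_{(2)})=1$ and $\sum S^{-1}(y_{(2)})y_{(1)}=1$ then give

$$YH=H,\qquad\text{and also}\quad HY=H\ \text{ if $S$ is bijective.}\tag{0.1}$$

Let $A$ be a right coideal subalgebra. An ideal of $A$ is *costable* if it is a right coideal of $H$. A *Hopf module* is a right $A$-module $M$ with a right $H$-comodule structure that sends $ma$ to $\sum m_{(0)}a_{(1)}\otimes m_{(1)}a_{(2)}$. Since comodules are locally finite, $M$ is the directed union of its Hopf submodules that are finitely generated over $A$. We regard $k$ as an $A$-module through $\varepsilon$.

## 1. Ranks and the antipode

Let $R$ be a right Noetherian ring with prime radical $N$. It has finitely many minimal primes, and some product of them, with repetitions, is zero. We use two classical theorems (see [1] or [4]).

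*Goldie's theorem.* For each minimal prime $P$, the ring $R/P$ has a simple Artinian classical right quotient ring $Q_P$. If $N_0$ is the intersection of a nonempty set $\Sigma$ of minimal primes, then $R/N_0$ has classical right quotient ring $\prod_{P\in\Sigma}Q_P$. Every ideal contained in no member of $\Sigma$ has an element that is regular modulo $N_0$.

*Small's theorem* [13], [4, 4.1.4]. The ring $R$ has a right Artinian classical right quotient ring if and only if its regular elements are exactly the elements regular modulo $N$.

A *rank function* assigns a nonnegative real number to each finitely generated right $R$-module, additively on short exact sequences. For a minimal prime $P$, the normalized $P$-component of the reduced rank is

$$\rho_P(V)=\frac1{\operatorname{length}Q_P}\sum_{i\ge0}\operatorname{length}_{Q_P}\bigl((VN^i/VN^{i+1})\otimes_RQ_P\bigr).$$

It is a rank function, by Schreier's refinement theorem and the flatness of $Q_P$ over $R/N$. We have $\rho_P(R/P)=1$, and $\rho_P(V)=0$ whenever $V$ is annihilated by an ideal not contained in $P$.

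If $c\in R$ has zero right annihilator, then $cR\cong R$. Hence $\rho_P(R/cR)=0$ and $cQ_P=Q_P$. Thus

$$\text{an element with zero right annihilator is invertible in every }Q_P.\tag{1.1}$$

In particular, regular elements are always regular modulo $N$. The next lemma is also well known (cf. [2]).

**Lemma 1.1.** *Every rank function $\lambda$ equals $\sum_P\lambda(R/P)\,\rho_P$, the sum being over the minimal primes.*

*Proof.* By additivity it suffices to consider a module $V$ over $\bar R=R/P$, where $P$ is a minimal prime. For regular $c\in\bar R$ we have $\lambda(\bar R/c\bar R)=0$, so $\lambda$ vanishes on finitely generated torsion $\bar R$-modules. Replacing $V$ by a direct power, we may assume that $V\otimes_RQ_P$ is free, of rank $r=\rho_P(V)$. Clearing denominators in a basis, we find a copy of $\bar R^{\,r}$ in $V$ with torsion quotient. Hence $\lambda(V)=r\lambda(\bar R)$. ∎

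**Proposition 1.2** (Sciandra [7]; injectivity is due to Skryabin [8]). *A Hopf algebra $H$ that is Noetherian on one side has bijective antipode.*

*Proof.* Since $H^{\rm op,cop}$ has the same antipode, we may choose the Noetherian side separately for injectivity and for surjectivity. Let $C\subset H$ be a finite dimensional subcoalgebra. The formula

$$\varphi(x\otimes h)=\sum x_{(1)}\otimes S(x_{(2)})h$$

defines an automorphism of the right $H$-module $C\otimes H$, with inverse $x\otimes h\mapsto\sum x_{(1)}\otimes x_{(2)}h$.

Assume that $H$ is right Noetherian, and put $C_0=C\cap\ker S$. For $x\in C_0$ we have $\sum S(x_{(1)})\otimes S(x_{(2)})=0$, so $\varphi$ maps $C_0\otimes H$ into itself. The ascending chain of submodules $\varphi^{-i}(C_0\otimes H)$ stabilizes, so $\varphi^{-1}$ also preserves $C_0\otimes H$. Thus $C_0$ is a right coideal on which $\varepsilon=\varepsilon S$ vanishes, and $C_0=0$. Hence $S$ is injective.

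Now assume that $H$ is left Noetherian. The Hopf subalgebra $K=S(H)\cong H^{\rm op}$ is then right Noetherian. Fix a minimal prime $P$ of $K$. The map $\varphi$ restricts to an injective endomorphism of the right $K$-module $C\otimes K$, and multiplication carries $\varphi(C\otimes K)$ into $K$. So $Z=(CK+K)/K$ is an image of the cokernel of this endomorphism, and $\rho_P(Z)=0$.

The right ideal $I=\{y\in K\mid Cy\subset K\}$ is therefore nonzero, because $K/I$ embeds in $Z^{\dim C}$. For $x\in C$ and $y\in I$ we have

$$\sum xy_{(1)}\otimes S(y_{(2)})=\sum x_{(1)}y_{(1)}\otimes S(x_{(2)}y_{(2)})\,x_{(3)}\in K\otimes H,$$

since $\Delta(Cy)\subset K\otimes K$. As $S$ is injective, it follows that $\Delta(I)\subset I\otimes K$. Now (0.1), applied to $K$, gives $1\in I$. Thus $C\subset K$, and $S$ is surjective. ∎

## 2. Twisted modules

From here on, $H$ and $A$ satisfy the hypotheses of Theorem 4.4. In particular, $S$ is bijective. By residual finite dimensionality, any finite linearly independent subset of $H$ acts by linearly independent operators on some finite dimensional left module.

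The letter $U$ denotes a left $H$-module, and $W$ a right one. For a left $A$-module $B$ and a right $A$-module $V$, we let $A$ act on $B\otimes U$ and $V\otimes W$ by

$$a(b\otimes u)=\sum a_{(1)}b\otimes a_{(2)}u,\qquad (v\otimes w)a=\sum va_{(1)}\otimes wa_{(2)}.$$

These constructions are exact in $B$ and in $V$. If $B$ or $V$ is a bimodule, the action on its other side is inherited through the first tensor factor. For example, on the right $B\otimes U$ is just a direct sum of $\dim U$ copies of $B$.

The action on $B\otimes U$ is given by the restriction to $A$ of the algebra homomorphism

$$\theta_U:H\to H\otimes\operatorname{End}_kU,\qquad\theta_U(h)=\sum h_{(1)}\otimes h_{(2)}|_U.$$

**Lemma 2.1.**

(a) *For a Hopf module $M$, we have $M\otimes_A(B\otimes U)\cong(M\otimes_AB)\otimes U$, naturally in $M$ and $B$.*

(b) *If $W$ is $U$ with the right action $uh=S(h)u$, then $A\otimes U\cong A\otimes W$ as $A$-bimodules.*

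(c) *We have $(V\otimes H)\otimes_Ak\cong V\otimes_AH$, naturally in $V$.*

*Proof.* (a) The following maps are well defined and mutually inverse:

$$m\otimes_A(b\otimes u)\mapsto\sum(m_{(0)}\otimes_Ab)\otimes m_{(1)}u,$$

$$(m\otimes_Ab)\otimes u\mapsto\sum m_{(0)}\otimes_A\bigl(b\otimes S(m_{(1)})u\bigr).$$

(b) The map $x\otimes u\mapsto\sum x_{(1)}\otimes S(x_{(2)})u$ has inverse $x\otimes u\mapsto\sum x_{(1)}\otimes x_{(2)}u$. For $a,b\in A$ it sends $a(x\otimes u)b$ to $\sum ax_{(1)}b_{(1)}\otimes S(b_{(2)})S(x_{(2)})u$, so it is a bimodule map.

(c) Take $U=H$ in (b). The antipode identifies the right regular module $H$ with $W$. Now apply $V\otimes_A(-)\otimes_Ak$ to the isomorphism in (b). ∎

**Lemma 2.2.** *Suppose that the annihilator $L$ of a left $A$-module $B$ contains no nonzero costable ideal. Then no nonzero element of $A$ annihilates $B\otimes U$ for all finite dimensional $U$.*

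*Proof.* An element $a$ annihilates $B\otimes U$ exactly when $\theta_U(a)\in L\otimes\operatorname{End}_kU$. This holds for all finite dimensional $U$ exactly when $\Delta(a)\in L\otimes H$. The elements with the latter property form an ideal, which is costable by coassociativity and lies in $L$ by the counit axiom. ∎

Let $\Sigma$ be the set of minimal primes of $A$ that contain no nonzero costable ideal. This set is nonempty. Indeed, some product of minimal primes is zero, whereas any nonzero costable ideals $I_1,\dots,I_m$ satisfy $I_1\cdots I_mH=H$ by (0.1).

**Lemma 2.3.** *Let $P\in\Sigma$ and $\dim W=n<\infty$. Then $A\otimes W\cong A^n$ as a right module, and $V\mapsto\rho_P(V\otimes W)$ is a nonnegative linear combination of the functions $\rho_{P'}$ with $P'\in\Sigma$.*

*Proof.* Since $S$ is bijective, every $W$ arises as in Lemma 2.1(b). This gives the first assertion. It follows that $V\otimes W$ is finitely generated whenever $V$ is, so $V\mapsto\rho_P(V\otimes W)$ is a rank function.

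A minimal prime $P'\notin\Sigma$ contains a nonzero costable ideal. This ideal annihilates $(A/P')\otimes W$ and is not contained in $P$. Hence $\rho_P((A/P')\otimes W)=0$, and Lemma 1.1 completes the proof. ∎

## 3. Regular elements

Let $N_0$ be the intersection of the primes in $\Sigma$, and let $\mathcal C$ be the multiplicatively closed set of elements of $A$ that are regular modulo $N_0$. By section 1, the following conditions on an ideal $L$ of $A$ are equivalent:

- $L$ meets $\mathcal C$;
- $L$ is contained in no member of $\Sigma$;
- $\rho_P(A/L)=0$ for all $P\in\Sigma$.

In this section a *bimodule* is an $A$-bimodule that is finitely generated on the right, and ranks always refer to the right action. For $P\in\Sigma$ and a bimodule $B$, put

$$\gamma_P(B)=\min_{c\in\mathcal C}\rho_P(cB).$$

The minimum exists because the values of $\rho_P$ are rational numbers with a common denominator.

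**Lemma 3.1.** *If $B'$ is a subbimodule of $B$ and $B''=B/B'$, then $\gamma_P(B)=\gamma_P(B')+\gamma_P(B'')$.*

*Proof.* Let $c,d\in\mathcal C$ and $Y=cB\cap B'$, so that $cB/Y\cong cB''$. Since $Y\supset cB'$, we have

$$\rho_P(cB)\ge\rho_P(cB')+\rho_P(cB'').$$

Since $dY\subset dB'$ and $dcB/dY$ is an image of $cB/Y$, we also have

$$\rho_P(dcB)\le\rho_P(dB')+\rho_P(cB'').$$

Taking minima in the two inequalities gives the result. ∎

**Lemma 3.2.** *If $\dim U=n<\infty$, then $\gamma_P(B\otimes U)\le n\,\gamma_P(B)$ for every bimodule $B$ and every $P\in\Sigma$.*

*Proof.* Both sides are additive in $B$, so we may assume that a minimal prime annihilates $B$ on the left. That prime either meets $\mathcal C$ or contains $N_0$, which leaves two cases.

*Case 1: $LB=0$ for some ideal $L$ meeting $\mathcal C$.* We show that $\gamma_P(B\otimes U)=0$. Let $L'$ be the kernel of the homomorphism $A\to(A/L)\otimes\operatorname{End}_kU$ induced by $\theta_U$. It annihilates $B\otimes U$ on the left.

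The right module $A/L'$ embeds in $(A/L)\otimes W$, where $W=\operatorname{End}_kU$ with $H$ acting by right multiplication. Since $\rho_{P'}(A/L)=0$ for all $P'\in\Sigma$, Lemma 2.3 gives $\rho_{P'}(A/L')=0$ for all $P'\in\Sigma$. Thus $L'$ meets $\mathcal C$, as required.

*Case 2: $N_0B=0$.* Choose $c\in\mathcal C$ with $\rho_P(cB)=\gamma_P(B)$, and put $B'=AcB$.

Given $a\in A$, the right Ore condition in $A/N_0$ provides $d\in\mathcal C$ with $acd\in cA+N_0$. Then $acdB\subset cB$, so $(acB+cB)/cB$ is an image of $cB/cdB$. The latter module has rank zero by the choice of $c$. As $B'/cB$ is a finite sum of modules $(acB+cB)/cB$, we obtain $\rho_P(B')=\gamma_P(B)$.

Case 1 applies to $B/B'$ with $L=AcA$. Therefore

$$\gamma_P(B\otimes U)=\gamma_P(B'\otimes U)\le n\,\rho_P(B')=n\,\gamma_P(B).\qquad∎$$

**Proposition 3.3.** *The algebra $A$ has a right Artinian classical right quotient ring, and every nonzero costable ideal of $A$ contains a regular element.*

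*Proof.* Choose $P\in\Sigma$ for which the ratio $\mu=\gamma_P(A)/\rho_P(A)$ is least. Then

$$\rho_{P'}(cA)\ge\mu\,\rho_{P'}(A)\qquad\text{for all }c\in\mathcal C,\ P'\in\Sigma.$$

Let $\dim U=n<\infty$, and let $W$ be as in Lemma 2.1(b). That lemma and Lemma 2.3 give, for every $c\in\mathcal C$,

$$\rho_P\bigl(c(A\otimes U)\bigr)=\rho_P(cA\otimes W)\ge\mu\,\rho_P(A\otimes W)=\mu n\,\rho_P(A)=n\,\gamma_P(A).$$

Hence $\gamma_P(A\otimes U)\ge n\,\gamma_P(A)$. On the other hand, $\gamma_P(P\otimes U)\le n\,\gamma_P(P)$ by Lemma 3.2. Subtracting and using Lemma 3.1, we get

$$\gamma_P\bigl((A/P)\otimes U\bigr)\ge n\,\gamma_P(A/P)=n,$$

where the equality holds because the elements of $\mathcal C$ are regular modulo $P$.

But $n$ is the full rank of $(A/P)\otimes U$. So each $c\in\mathcal C$ acts on this module with a cokernel of rank zero. It therefore acts surjectively on $Q_P\otimes U$, and hence bijectively, since this right $Q_P$-module has finite length.

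If $ac=0$ or $ca=0$ with $a\in A$, then $a$ annihilates $Q_P\otimes U$ for all finite dimensional $U$. Since $P\in\Sigma$, Lemma 2.2 gives $a=0$. Thus all elements of $\mathcal C$ are regular.

Every element regular modulo the prime radical lies in $\mathcal C$, so Small's theorem applies. Finally, a nonzero costable ideal is contained in no member of $\Sigma$, and so it meets $\mathcal C$. ∎

## 4. Flatness

Let $Q$ be the classical right quotient ring of $A$. It is flat as a left $A$-module.

**Lemma 4.1.** *If $c$ is regular in $A$ and $\dim U<\infty$, then $\theta_U(c)$ is invertible in $Q\otimes\operatorname{End}_kU$.*

*Proof.* By Lemma 2.1(b), $c$ acts injectively on $A\otimes U$. It therefore acts injectively on $(A\otimes U)\otimes_AQ=Q\otimes U$. This right $Q$-module has finite length, and its endomorphism ring is $Q\otimes\operatorname{End}_kU$. ∎

The next two lemmas correspond to [9, Lemma 7.5] and [10, Lemma 1.7]. We prove them directly.

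**Lemma 4.2.** *For every Hopf module $M$, the right $Q$-module $M\otimes_AQ$ is flat.*

*Proof.* Since direct limits of flat modules are flat, we may assume that $M$ is finitely generated over $A$. Among the simple factor rings of $Q$, choose $T$ for which

$$r=\operatorname{length}_T(M\otimes_AT)\,/\operatorname{length}T$$

is greatest. Replacing $M$ by a direct power, we may assume that $r$ is an integer. Then $M\otimes_AQ$ is generated by $r$ elements modulo the Jacobson radical of $Q$. Nakayama's lemma gives an epimorphism $\psi:Q^r\to M\otimes_AQ$. We show that $\psi$ is injective.

Let $\dim U<\infty$. By Lemma 4.1, $T\otimes U$ is a $(Q,T)$-bimodule. Tensoring $\psi$ with it over $Q$ and using Lemma 2.1(a), we obtain an epimorphism of right $T$-modules

$$(T\otimes U)^r\longrightarrow M\otimes_A(T\otimes U)\cong(M\otimes_AT)\otimes U.$$

The two sides have the same finite length, so this map is bijective. Consequently, if $(q_1,\dots,q_r)\in\ker\psi$, each $q_i$ annihilates $T\otimes U$.

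Write $q_i=a_is_i^{-1}$ with $a_i,s_i\in A$. Then $a_i$ annihilates $T\otimes U$ for all finite dimensional $U$. The annihilator of $T$ in $A$ contains no regular element, so by Proposition 3.3 it contains no nonzero costable ideal. Lemma 2.2 now gives $a_i=0$. ∎

**Lemma 4.3.** *There is a nonzero left $H$-module $E$ on which the action of $A$ extends to $Q$.*

*Proof.* We first show that a regular element $c$ of $A$ has zero left annihilator in $H$. Suppose that $hc=0$ with $0\ne h\in H$. Write $\Delta(h)=\sum_ih_i\otimes g_i$ with the $g_i$ linearly independent. The $h_i$ then span a nonzero right coideal $Y$. Choose a finite dimensional $U$ on which the $g_i$ act by linearly independent operators.

Clearing denominators in $\theta_U(c)^{-1}$, we find $\beta\in A\otimes\operatorname{End}_kU$ and a regular element $s\in A$ such that $\theta_U(c)\beta=s\otimes1$. Then

$$\sum_ih_is\otimes g_i|_U=\theta_U(h)(s\otimes1)=\theta_U(hc)\beta=0.$$

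Thus $Ys=0$. Since $HY=H$ by (0.1), this gives $s=0$, a contradiction.

Now let $E$ be the classical left quotient ring of a minimal prime factor of the left Noetherian ring $H$. By the left-hand version of (1.1), every regular element of $A$ is invertible in $E$. Hence $A\to E$ extends to $Q$. ∎

**Theorem 4.4.** *Suppose that $H$ is a Noetherian, residually finite dimensional Hopf algebra and that $A\subset H$ is a right coideal subalgebra which is right Noetherian. Then:*

(a) *$A$ has a right Artinian classical right quotient ring;*

(b) *$H$ is flat as a left $A$-module;*

(c) *when $A$ is a Hopf subalgebra, $H$ is faithfully flat over $A$ on both sides.*

*Proof.* Part (a) is contained in Proposition 3.3.

(b) We claim that $M\mapsto M\otimes_Ak$ is an exact functor on Hopf modules. A short exact sequence of Hopf modules stays exact after applying $-\otimes_AQ$. Its last term is then flat by Lemma 4.2, so the sequence stays exact after further applying $-\otimes_QE$, with $E$ as in Lemma 4.3. Thus $M\mapsto M\otimes_AE$ is exact. Lemma 2.1(a), with $B=k$ and $U=E$, gives

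$$M\otimes_AE\cong(M\otimes_Ak)\otimes E$$

naturally in $M$. Since $E\ne0$, the claim follows.

For a right $A$-module $V$, the twisted module $V\otimes H$ is a Hopf module with coaction $\mathrm{id}\otimes\Delta$. By Lemma 2.1(c), the functor $V\mapsto V\otimes_AH$ is isomorphic to the composite of the exact functors $V\mapsto V\otimes H$ and $M\mapsto M\otimes_Ak$. Hence $H$ is flat as a left $A$-module.

(c) Let $A$ be a Hopf subalgebra. Its antipode is bijective by Proposition 1.2, and $V\otimes A$ is a Hopf submodule of $V\otimes H$. The claim in (b), together with Lemma 2.1(c) for both $A$ and $H$, gives an injection

$$V\cong(V\otimes A)\otimes_Ak\longrightarrow(V\otimes H)\otimes_Ak\cong V\otimes_AH.$$

So $V\otimes_AH\ne0$ whenever $V\ne0$, and $H$ is faithfully flat on the left. The antiautomorphism $S$ of $H$ maps $A$ onto $A$, and it transfers this conclusion to the right. ∎
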